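# A short proof of symplectic SYZ duality for the quintic threefold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ruan proved that the quintic threefold and its mirror carry dual piecewise smooth Lagrangian torus fibrations, singular over a trivalent graph. We give a short, self-contained proof that treats both manifolds by one construction. We change the defining equation instead of the Kähler metric, so that the degeneration flow becomes linear at its singular points. We then move the singular curve over a graph using one explicit exact 1-form and Whitney's extension theorem.

## 1. Introduction

### The theorem

Let $M,N$ be dual lattices of rank 4. Let $\Delta\subset M_{\mathbb R}$ be the Newton simplex of quintic forms, with its interior lattice point as origin. Let $n_0,\dots,n_4\in N$ be its primitive inner facet normals, and $\Delta^0$ the set of lattice points in its 2-skeleton.

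Fix $w:\Delta^0\to\mathbb R$ such that the normal fan of
$$\Delta_w=\{\nu\in N_{\mathbb R}:\langle m,\nu\rangle\ge -w_m\text{ for all }m\in\Delta^0\}$$
is the fan over a triangulation $\mathcal T$ of $\partial\Delta$ with vertex set $\Delta^0$. These are the generic Kähler parameters of [R3, §4]. Let $Z$ be the restriction of $\mathcal T$ to the 2-skeleton. A *mirror quintic* is a smooth closure of $\{\sum_j x^{n_j}=\psi\}$ in the toric variety of $\Delta_w$.

The faces $\tau^*$ of $\Delta_w$ are dual to the simplices $\tau$ of $\mathcal T$. Sending the barycentre of $\tau^*$ to that of $\tau$ defines a piecewise linear homeomorphism $s:\partial\Delta_w\to\partial\Delta$. Let $\Gamma_Z$ be the graph joining the barycentre of each triangle of $Z$ to the midpoints of its edges. Put $\Gamma'_Z=s^{-1}(\Gamma_Z)$.

There are three types of singular fibre.

- **Type I:** $T^2\times S^1$, with $\{x\}\times S^1$ collapsed for each $x$ on an essential simple closed curve.
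- **Type II:** the same, with the curve replaced by a theta graph whose complement is a disc.
- **Type III:** $S^1\times T^2$, with one torus $\{x\}\times T^2$ collapsed.

Fibrations are Lipschitz and piecewise smooth, as in [R3]. Precisely, a *Lagrangian torus fibration* over the boundary $B$ of a 4-polytope, with singular locus $\Gamma$, is a Lipschitz map $\Phi:X\to B$ with two properties.

1. It is a $T^3$-bundle over $B\setminus\Gamma$, and the fibres over $\Gamma$ have type I, II or III.
2. Let $\Sigma$ be the set of singular points of the fibres. For each face $F$, the set $\Phi^{-1}(F)\setminus\Sigma$ is a smooth submanifold with corners, on which $\Phi$ is a smooth submersion to $F$ with Lagrangian fibres.

In particular, every regular fibre is a smooth Lagrangian torus.

**Theorem 1** (cf. [R3, Theorems 1.1 and 6.2]). *Let $X$ be any smooth quintic with any Kähler form. Let $Y$ be any mirror quintic with any Kähler form in the class given by $\Delta_w$. There are Lagrangian torus fibrations $X\to\partial\Delta$ and $Y\to\partial\Delta_w$ for which the following hold, after reparametrising each base by a face-preserving piecewise smooth homeomorphism.*

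1. *The singular loci are $\Gamma_Z$ and $\Gamma'_Z$.*
2. *The tori $X_{s(b)}$ and $Y_b$, for $b\notin\Gamma'_Z$, form dual torus bundles.*
3. *Over the edges of the graph both fibres have type I. Over each trivalent vertex one has type II and the other has type III.*

The same kind of reparametrisation is used in [R3, Proposition 4.2].

### Earlier work

The only previous proof I know is Ruan's. It develops the gradient flow method of [R1] and rests on two further papers. The paper [R2] analyses a singular gradient flow and its stability under perturbation, constructs "toroidal" Kähler metrics, and proves Lipschitz symplectic extension theorems. The paper [R4] squeezes amoebas onto graphs. In [R3] the Kähler class of $Y$ is also restricted (see the remark after Theorem 4.5 there), and the general case is deferred to [R5].

Related results do not give Theorem 1. Gross [Gr] proved a topological version. Castaño-Bernard and Matessi [CM] built Lagrangian fibrations with thickened singular locus on symplectic manifolds homeomorphic to $X$ and $Y$. Evans and Mauri [EM] gave a local Lagrangian model of the negative vertex with a Y-shaped singular locus. Fernández de Bobadilla and Pełka [FP] fibre a generic region of any maximal degeneration.

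### What is new

The contribution is the proof. It has three steps.

1. One positivity condition lets us localise the equation, for the quintic and the mirror alike (§3).
2. The degeneration flow becomes the Hamiltonian flow of the argument of the localised polynomial. At its singular points it is linear in suitable coordinates (§4). This replaces the toroidal metrics and the stability analysis.
3. Near each vertex of the graph, the isotopy that squeezes the curve is a straight line, and its Hamiltonian is a Whitney extension (§5). This replaces the symplectic extension theorems, and it needs no restriction on $w$.

We use no result from Ruan's papers. Besides standard toric geometry, the tools are Moser's stability theorem and Whitney's extension theorem.

Several ideas are borrowed. The plan of degenerating to the toric boundary and moving the curve over a graph is Ruan's, as is the covering that exhibits the duality (see also [HZ]). Localising a polynomial by cutoffs is due to Mikhalkin [Mi] and Abouzaid [Ab], following Viro. Chakravarthy and Groman [CG] modify a degeneration of K3 surfaces in order to control its parallel transport. A topological form of step 3 is in [RZ1]. The space $\hat X$ of §4 is a variant of the Kato–Nakayama space (cf. [RZ2]).

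## 2. One statement for both manifolds

Let $\Pi=\{\mu\in M_{\mathbb R}:\ell_n(\mu)\ge0,\ n\in\mathcal N\}$ be a simple 4-polytope. Here $\ell_n=\langle\cdot,n\rangle+\text{const}$, and $\mathcal N$ is the set of primitive inner facet normals. Write $B=\partial\Pi$, write $B^2$ for the 2-skeleton, and write $V_n$ for the open facet with normal $n$. Put $T=N_{\mathbb R}/2\pi N$. For a face $F$, let $\mathcal N_F$ be the set of normals of the facets containing $F$, and let $T_F\subset T$ be the subtorus they span.

The Kähler toric orbifold $P$ is $\Pi\times T$ with $T_F$ collapsed over each open face $F^\circ$, and $\omega=d\mu\wedge d\theta$. Its orbits are $O_F=F^\circ\times T/T_F$. For facets we write $T_n$ and $O_n$. The homogeneous coordinates satisfy $|z_n|^2=2\ell_n$ [Gu, Abr].

Let $\mathcal A\subset M$ be a finite set with heights $w_m$, such that $\langle m,n\rangle\ge-1$ for all $m\in\mathcal A$ and $n\in\mathcal N$. Consider the holomorphic anticanonical sections
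$$\sigma=\prod_n z_n,\qquad z^m=\prod_n z_n^{\langle m,n\rangle+1}.$$
Their moduli are functions of $\mu$, and $z^m/\sigma$ has argument $\langle m,\theta\rangle$. The section $z^m$ is nonzero on $O_F$ exactly when $m$ belongs to
$$\mathcal A_F=\{m\in\mathcal A:\langle m,n\rangle=-1\text{ for all }n\in\mathcal N_F\}.$$
Differences of elements of $\mathcal A_F$ are tangent to $F$. We assume:

- **(H1)** $\mathcal A_F\neq\emptyset$ for every proper face $F$.
- **(H2)** If $|\mathcal A_F|\ge2$, then $\mathcal N_F$ is part of a basis of $N$, so $P$ is smooth along $O_F$.
- **(H3)** If $\dim F\le2$ and $u\in N_{\mathbb R}$, the points of $\mathcal A_F$ maximising $\langle m,u\rangle-w_m$ are the vertices of a unimodular simplex.

A *weight system* is a family $h_m=\log|z^m|^2+k_m$, $m\in\mathcal A$, with each $k_m$ smooth on $\Pi$. The *standard* one has $k_m=-w_m$. Let $S(b)$ be the set of *dominant* indices at $b$, meaning those for which $h_m(b)$ is largest. By (H1), $S(b)\subset\mathcal A_F$ for $b\in F$. Define
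$$\Gamma=\{b\in B^2:|S(b)|\ge2\},\qquad K_m=\{b\in B^2:S(b)=\{m\}\}.$$

Call $h$ *positive* if, at every $b\in B^2$, the matrix
$$\big(d(h_m-h_{m_0})(m'-m_0)\big)_{m,m'\in S(b)\setminus\{m_0\}}\tag{1}$$
has positive definite symmetric part. The choice of $m_0\in S(b)$ does not matter.

For the standard system and $b\in F^\circ$, the set $S(b)$ is the set in (H3) with
$$u=\sum_{n\notin\mathcal N_F}\log(2\ell_n)\,n.\tag{2}$$
The map $u:F^\circ\to(TF)^*$ is proper and has positive definite derivative, so it is a diffeomorphism. The matrix (1) is the Gram matrix of the independent vectors $m-m_0$ for this derivative. Hence the standard system is positive.

Positivity says in particular that the differences of dominant weights have independent differentials on each face. So $\Gamma$ is a finite trivalent graph with smooth edges. Its vertices are the points $b\in F^\circ$ with $|S(b)|=\dim F+1\ge2$. We call them *1-nodes* or *2-nodes* according to $\dim F$.

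Define a bundle of tori $\mathcal E$ over $B\setminus\Gamma$. Its fibre is $T/T_n$ over $V_n$, and $\ker m\subset T$ near $K_m$. The pieces are glued by the projection $\ker m\to T/T_n$, which is an isomorphism when $\langle m,n\rangle=-1$.

**Theorem 2.** *Assume (H1)–(H3), and define $\Gamma$ and $\mathcal E$ using the standard weights. Let $X$ be a smooth member of the linear system spanned by $\sigma$ and the $z^m$, disjoint from the singular locus of $P$. Then $(X,\omega)$ has a Lagrangian torus fibration over $B$ with singular locus $\Gamma$, isomorphic to $\mathcal E$ over $B\setminus\Gamma$. The singular fibres have type II at 2-nodes, type III at 1-nodes, and type I elsewhere.*

By Moser's theorem, the members of a smooth path of compact symplectic submanifolds of $P$ are symplectomorphic. The hypersurfaces in Theorem 2 form a connected family. So it suffices to fibre one symplectic submanifold that is joined to one of them by such a path.

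## 3. Localising the equation

Fix a Euclidean metric on $M_{\mathbb R}$. Let $\mathrm{pr}_F$ be the orthogonal projection to the affine span of $F$. At a node $b\in F^\circ$, define affine functions $y_m$, $m\in S(b)$, by
$$\mathrm{pr}_F(\mu)-b=\sum_{m\in S(b)}y_m\,m,\qquad \sum y_m=0.$$

**Lemma 3.** *The standard weights can be joined through positive weights to a system $h$ with the following property. Near each $b\in F^\circ\subset B^2$, the differences $h_m-h_{m'}$ for $m,m'\in S(b)$ depend only on $\mathrm{pr}_F(\mu)$, and they equal $y_m-y_{m'}$ if $b$ is a node. Along the path, $\Gamma$ and the $K_m$ move by a smooth face-preserving isotopy of $\Pi$.*

*Proof.* Near a node $b$, keep $h_{m_0}$ fixed. For $m\in S(b)$, replace $h_m-h_{m_0}$ by
$$(1-t\beta)(h_m-h_{m_0})+t\beta\,(y_m-y_{m_0}),\qquad 0\le t\le1.$$
Here $\beta$ is a logarithmic cutoff: it is supported in a small ball, equals 1 near $b$, and satisfies $|d\beta|\le\kappa/|\mu-b|$ with $\kappa$ small. Both differences vanish at $b$. So throughout the ball, the matrix (1) indexed by $S(b)$ is within $O(\kappa)$ of a convex combination of two positive matrices. Dominant sets in the ball are subsets of $S(b)$, so positivity is preserved.

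Next, for each 2-face $F$, take a compact $L\subset F^\circ$ containing the part of $\Gamma\cap F$ outside the neighbourhoods of 1-nodes just made linear. Interpolate from $h_m$ to $h_m\circ\mathrm{pr}_F$, for $m\in\mathcal A_F$, using a cutoff equal to 1 near $L$ and supported close to $L$. This changes nothing on $B^2$, so it preserves positivity. It preserves the linear formulas too, since $\mathrm{pr}_E\circ\mathrm{pr}_F=\mathrm{pr}_E$ for $E\subset F$.

Finally, (1) is invertible. So there is locally a time-dependent vector field in the span of the $m-m_0$ along whose flow the differences $h^t_m-h^t_{m_0}$ are constant. These fields are tangent to the faces. Patching them by a partition of unity gives the isotopy. ∎

We may therefore work with this $h$ from now on.

Each $b\in B^2$ has a neighbourhood that meets only faces through $b$, on which Lemma 3 applies, and on which the weights outside $S(b)$ stay a definite amount below the maximum. Cover $B^2$ by finitely many of these, including one for each node. Choose $\delta>0$ so that all these amounts exceed $2\delta$. At each 2-node, let $\ell_1,\ell_2$ define its face, and require the box $\{\ell_1+\ell_2\le\delta,\ |y|\le8\delta\}$ to lie in its neighbourhood. We also take these boxes disjoint.

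Let $\chi$ be smooth and nondecreasing, equal to 0 on $(-\infty,-\delta]$ and to 1 on $[-\delta/2,\infty)$. Put $\chi_m=\prod_{m'}\chi(h_m-h_{m'})$, with $\chi_m=0$ where $h_m=-\infty$. For a large integer $R$, set
$$f=\sum_m\chi_m\,e^{Rh_m+i\langle m,\theta\rangle},\qquad p=\sum_m\chi_m\,e^{Rh_m}\frac{z^m}{|z^m|}.$$
Then $f$ is a smooth function on $\Pi\times T$, $p$ is a smooth section on $P$, and $p/\sigma=f/|\sigma|$. By the choice of $\delta$:

- **(P1)** Near the facet with normal $n$, we have $f(\mu,\theta+tn)=e^{-it}f(\mu,\theta)$.
- **(P2)** Near each point of $F^\circ\subset B^2$, $f$ is a positive function of $\mu$ times a function of $(\mathrm{pr}_F\mu,\theta)$.
- **(P3)** Over $B^2$, outside the discs $|y|<\delta$ about the 2-nodes, at most two terms of $f$ are nonzero. There $f=0$ exactly when $S(\mu)=\{m,m'\}$ and $\langle m-m',\theta\rangle=\pi$.

Our conventions are $\{a,b\}=\partial_\mu a\cdot\partial_\theta b-\partial_\theta a\cdot\partial_\mu b$, and the Hamiltonian field of $H$ is $\{\cdot,H\}$. For a complex function $g$, write $[g]=\{\operatorname{Re}g,\operatorname{Im}g\}$. This is a positive multiple of $|\partial g|^2-|\bar\partial g|^2$. If $[g]>0$ on $g^{-1}(0)$, then $g^{-1}(0)$ is a transversely cut out symplectic submanifold. The sign of $[g]$ at a zero also makes sense for sections. For $\zeta_m=\exp(U_m(\mu)+i\langle m,\theta\rangle)$ with $U_m$ real, differentiation gives
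$$\Big[\sum\zeta_m\Big]=\operatorname{Re}\sum_{m,m'}\bar\zeta_m\zeta_{m'}\,dU_m(m').\tag{3}$$

Call a section $q=\sum c_m(\mu)z^m$, with smooth $c_m$, *admissible* if $[q|_{O_F}]>0$ at the zeros of $q|_{O_F}$ whenever $\dim F\le2$. Such a $q$ has no zeros on these orbits when $|\mathcal A_F|=1$. So by (H2), $\{\sigma=\epsilon q\}$ misses the singular locus of $P$ for $\epsilon>0$.

**Lemma 4.** *If $q$ is admissible, then $[\sigma-\epsilon q]>0$ on $\{\sigma=\epsilon q\}$ for all small $\epsilon>0$, uniformly along compact paths of $q$.*

*Proof.* By compactness, it suffices to work near a point $x_0\in O_F$ of the toric boundary. Take a holomorphic orbifold chart and trivialisation in which $\sigma=z_1\cdots z_k$. We need $|\partial\sigma-\epsilon\partial q|>\epsilon|\bar\partial q|$. This is clear if $k=1$.

If $q(x_0)\ne0$, then on the hypersurface $|\partial\sigma/\partial z_1|=\epsilon|q|/|z_1|$. Near $x_0$ this dominates $\epsilon|dq|$.

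Suppose $q(x_0)=0$ and $k\ge2$. At $x_0$, $d\mu$ vanishes in the directions normal to $O_F$, and hence so does $\bar\partial q$. Admissibility then gives a $(1,0)$-vector $v$ tangent to $O_F$ with $|\partial q(v)|>|v|\,|\bar\partial q|$. Extend $v$ as a constant field in the chart. It kills $\sigma$, and the inequality persists nearby. ∎

**Lemma 5.** *For large $R$, the holomorphic section $\sum e^{-Rw_m}z^m$ is joined to $p$ through admissible sections.*

*Proof.* First join $\sum e^{Rh^0_m}z^m$, with $h^0$ standard, to $p$ through sections $\sum a_me^{Rh_m}z^m$. To do this, move $h$ as in Lemma 3 with $a_m=1$, and then move $a_m$ linearly to $\chi_m/|z^m|$. The data $(a,h)$ do not depend on $R$, and $a_m>0$ wherever $m$ is dominant.

By compactness it suffices to check admissibility near one parameter value and one point $x_0\in\overline{O_F}$. Let $S=S(\mu(x_0))$, pick $m_0\in S$, and divide the section by $e^{Rh_{m_0}}z^{m_0}$. On a neighbourhood independent of $R$, the terms with $m\notin S$ are exponentially small in $C^1$ as $R\to\infty$. The other terms are
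$$\zeta_m=\exp\big(R(h_m-h_{m_0})+\kappa_m(\mu)+i\langle m-m_0,\theta\rangle\big),$$
with $\kappa_m$ smooth and independent of $R$.

Put $\|\zeta\|=\max|\zeta_m|$, which is bounded below since $\zeta_{m_0}$ is. At a zero of the section, some $\zeta_m$ with $m\ne m_0$ is comparable to $\|\zeta\|$. By (3) and the positivity of (1), the bracket there is at least $cR\|\zeta\|^2-O(\|\zeta\|^2)$ with $c>0$. It is therefore positive for large $R$.

Now fix such an $R$, and consider
$$q_t=\sum_m e^{-Rw_m}\prod_n(1-t+2t\ell_n)^{R(\langle m,n\rangle+1)}\,z^m .$$
This path joins the holomorphic section to $\sum e^{Rh^0_m}z^m$. On $O_F$, up to a nonvanishing factor, $q_t=G(U_t+i\theta)$. Here $G$ is a holomorphic function independent of $t$, and
$$U_t=\sum_{n\notin\mathcal N_F}\big(\tfrac12\log2\ell_n+R\log(1-t+2t\ell_n)\big)\,n .$$
Like (2), $U_t$ is a diffeomorphism onto $(TF)^*$ with positive definite derivative. By (3), $q_t$ is admissible on $O_F$ exactly when 0 is a regular value of $G$. This holds for $t=1$, hence for all $t$. ∎

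By Lemmas 4 and 5, it now suffices to fibre $X_\epsilon=\{\sigma=\epsilon p\}$ for one small $\epsilon>0$.

## 4. The degeneration flow

**Lemma 6.** *Let $g$ be a complex function on a symplectic manifold, with $[g]>0$ at a zero $x_0$. Near $x_0$ there are smooth coordinates $(c,\zeta)\in g^{-1}(0)\times\mathbb C$ in which $g$ is a smooth positive multiple of $\zeta$, and in which the Hamiltonian flow of $\arg g$ fixes $c$ and $\arg\zeta$ and increases $|\zeta|^2/2$ at unit speed.*

*Proof.* For small $\eta\in\mathbb C$, let $E(c,\eta)$ be the image of $c\in g^{-1}(0)$ under the time-one flow of $\operatorname{Im}(\bar\eta g)$. The $\eta$-derivative of $g\circ E$ at $\eta=0$ is multiplication by $[g]$. So $E$ is a local diffeomorphism.

A Hamiltonian is conserved by its flow, so $\bar\eta\,(g\circ E)$ is real. By Hadamard's lemma, $g\circ E=\gamma\eta$ with $\gamma$ smooth and real. Moreover $\gamma(c,0)=[g]>0$.

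The ray $t\mapsto E(c,t\eta)$ is a trajectory of $\operatorname{Im}(\bar\eta g)$. Along it, $d\operatorname{Im}(\bar\eta g)=|\eta||g|\,d\arg g$. So it is also a trajectory of $\arg g$, whose flow takes time $|\eta|^2\int_0^1t\gamma(c,t\eta)\,dt$ to travel from $c$ to $E(c,\eta)$. Put
$$\zeta=\eta\Big(2\int_0^1t\gamma(c,t\eta)\,dt\Big)^{1/2}.\qquad ∎$$

The hypersurfaces $X_\epsilon$ degenerate to the toric boundary $X_0$. Their base locus is $\mathcal B=X_0\cap\{p=0\}$. Let $\Sigma$ be the part of $\mathcal B$ over $B^2$. Define
$$\hat X=\{(\mu,\theta)\in B\times T:f(\mu,\theta)\in[0,\infty)\}/\!\sim,$$
where two zeros of $f$ are identified if they give the same point of $P$. This space is compact and Hausdorff. The natural map $\hat X\to X_0$ is bijective over $\mathcal B$, and by (P1) it is bijective over each $O_n$.

**Proposition 7.** *For small $\epsilon>0$ there is a homeomorphism $e:X_\epsilon\to\hat X$, equal to the identity on $\mathcal B$, with these properties.*

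*(a) Over each $V_n$, it is a symplectomorphism onto $O_n$.*

*(b) It is locally Lipschitz off $\mathcal B$. For each proper face $F$, the inverse restricts to a smooth $\omega$-preserving embedding of $\{f>0\}\cap(F\times T)$.*

*(c) Near each point of $\Sigma\cap O_F$, both $\mu\circ e$ and $(\theta\bmod T_F)\circ e$ are Lipschitz.*

*Proof.* We use symplectic parallel transport towards $\epsilon=0$. That is, we follow the kernel of $\omega$ on the total space $\{(x,\epsilon):x\in X_\epsilon\}$. By Lemma 4 this is a smooth flow except at the singular points of $X_0$. It preserves $\omega$ and fixes $\mathcal B$ pointwise.

Away from $X_0$, the total space is part of the real hypersurface $\{f>0\}\subset\Pi^\circ\times T$, with $\epsilon=|\sigma|/f$. So the trajectories are those of the Hamiltonian field $\xi$ of $\arg f$. By Lemma 4, $\xi(\log\epsilon)=-[\log(\sigma/p)]<0$.

The field $\xi$ is smooth on $\{f\neq0\}\subset\Pi\times T$, including over the boundary. By (P1),
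$$\xi(\ell_n)=-1\quad\text{near the facet with normal }n.$$
Every trajectory accumulates at some point $x_0\in X_0$. We describe the flow near $x_0$ in three cases.

*Case 1: $p(x_0)\ne0$.* The trajectory reaches $B\times T$ after time $\min_n\ell_n$, at a point where $f>0$.

*Case 2: $x_0\in O_n$.* Parallel transport is smooth up to $\epsilon=0$. In particular, a trajectory outside $\mathcal B$ ends outside $\mathcal B$.

*Case 3: $x_0\in\Sigma\cap O_F$.* Let $\mathcal N_F=\{n_1,\dots,n_k\}$. Write $\theta=\vartheta+\sum\theta_jn_j$, where $\vartheta$ annihilates the orthogonal complement of $TF$. The coordinates $z_j=\sqrt{2\ell_{n_j}}\,e^{i\theta_j}$ and $(\mathrm{pr}_F\mu,\vartheta)$ identify a neighbourhood of $x_0$ symplectically with an open set in $\mathbb C^k\times O_F$.

By (P1) and (P2), $f$ is a positive multiple of $e^{-i\sum\theta_j}g$ for a function $g$ on the second factor. Admissibility gives $[g]>0$. In the coordinates of Lemma 6,
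$$X_\epsilon=\{\zeta=\gamma\,z_1\cdots z_k\},$$
with $\gamma$ smooth and positive. The flow of $\xi$ decreases every $|z_j|^2/2$ and increases $|\zeta|^2/2$ at unit speed. It fixes $c$ and all arguments.

Where $|z_1|$ is the smallest of the $|z_j|$, the endpoint therefore has
$$2\ell'_{n_j}=|z_j|^2-|z_1|^2,\qquad c'=c,\qquad \zeta'=z_1e^{i(\theta_2+\dots+\theta_k)}\sqrt{1+\gamma^2|z_2\cdots z_k|^2}.$$
These functions have bounded derivatives on that region, and the formulas for the different regions fit together continuously. Also $\zeta'\neq0$ for points outside $\mathcal B$.

Thus every trajectory has an endpoint $e(x)\in\hat X$, and points outside $\mathcal B$ end in $\{f>0\}$. The three cases show that $e$ is continuous. At points of $\mathcal B$ it is enough to check continuity as a map to $X_0$, because $\hat X\to X_0$ is proper and injective over $\mathcal B$. Flowing backwards from $\{f>0\}$ shows that $e$ is bijective. So $e$ is a homeomorphism.

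Cases 2 and 3 give (a) and (c). For (b), the exit time in Case 1 is Lipschitz. Moreover, $X_\epsilon\setminus\mathcal B$ and $\{f>0,\ \ell_n=0\}$ are both transversals to the characteristic field $\xi$ of $\{f>0\}$. The holonomy between them is smooth and preserves $\omega$. ∎

By (P3), $\mu(\Sigma)$ already agrees with $\Gamma$ except near the 2-nodes. It remains to correct it there.

## 5. Moving the pair of pants over a tripod

At every 2-node we have the same model. Let
$$W=\{y\in\mathbb R^3:y_0+y_1+y_2=0\}\times(T^3/\text{diagonal}),\qquad\omega=\sum dy_j\wedge d\theta_j .$$
The zero set of $f$ is the surface
$$C=\{\chi_0x_0+\chi_1x_1+\chi_2x_2=0\},\qquad x_j=e^{Ry_j+i\theta_j},\quad\chi_j=\prod_k\chi(y_j-y_k).$$
Put $v_0=(-1,\frac12,\frac12)$, and define $v_1,v_2$ by permuting coordinates. The graph $\Gamma$ is the tripod $\bigcup_i\mathbb R_{\ge0}v_i$. Where $|y|\ge\delta$, the surface $C$ consists of the three cylinders $\{y\in\mathbb R_{>0}v_i,\ \theta_j-\theta_k=\pi\}$, with $\{i,j,k\}=\{0,1,2\}$.

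**Proposition 8.** *For large $R$ there are homeomorphisms $\varphi_\ell$ of $W$, for $\ell\ge0$, with these properties.*

*(a) $\varphi_\ell(q)=q$ if $\ell\ge\delta$ or $|y(q)|\ge8\delta$.*

*(b) $\varphi_\ell(q)$ is Lipschitz in $(\ell,q)$. Off $\{0\}\times C$ it is smooth in $(\ell,q)$ and symplectic in $q$.*

*(c) $\varphi_0(C)$ lies over the tripod. Its fibre over $0$ is a theta graph whose complement is a disc. Its other fibres are essential simple closed curves.*

*Proof.* **Step 1: coordinates on $C$.** Let $C_i\subset C$ be the closed set where $y_i$ is smallest, and let $\Theta=\bigcup_{i\neq j}C_i\cap C_j$. On $C$, the two largest terms of the equation differ in modulus by a factor at most 2. So on $C_0$ we have $|y_1-y_2|\le(\log2)/R$, and $\chi_1=\chi_2=1$ nearby. In particular all $\chi_j$ equal 1 on $\Theta$. Hence $C_i\cap C_j$ is the arc
$$(x_i:x_j:x_k)=(e^{\sqrt{-1}\,a}:e^{-\sqrt{-1}\,a}:-2\cos a),\qquad|a|\le\pi/3.\tag{4}$$
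The three arcs have the same two endpoints, so $\Theta$ is a theta graph.

On $C_0$ put
$$\rho=v_0\cdot y\ge0,\qquad\alpha=\tfrac12(\theta_1+\theta_2)-\theta_0\in\mathbb R/2\pi\mathbb Z.$$
Here we take $0<\theta_1-\theta_2<2\pi$, which is possible because $\theta_1\ne\theta_2$ on $C_0$. We claim that $(\rho,\alpha)$ are local coordinates along $C_0$, and that
$$\partial_\rho(y_j-y_0)\ge\tfrac12\quad(j=1,2),\qquad\omega|_C=\lambda\,d\rho\wedge d\alpha,\quad\tfrac12\le\lambda\le3.\tag{5}$$
To see this, note that $\omega=\frac23\,d\rho\wedge d\alpha+\frac12\,d(y_1-y_2)\wedge d(\theta_1-\theta_2)$.

Where $y_0>\max(y_1,y_2)-\delta/2$, the surface is the line $x_0+x_1+x_2=0$. Put $\Omega=R\rho+i\alpha$ and $u=x_0/x_2$, so $|u|\le1$. Then
$$\frac{d\log(x_1/x_0)}{d\Omega}=\frac2{2+u},\qquad\frac{d\log(x_1/x_2)}{d\Omega}=\frac{-2u}{2+u}.$$
The first has real part at least $2/3$, and the second has modulus at most 2. With the symmetry $1\leftrightarrow2$, this gives (5).

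Elsewhere on $C_0$ we have $-x_1/x_2=1+\chi_0x_0/x_2$, and the last term is $O(Re^{-R\delta/2})$ in $C^1$. So $C_0$ is $C^1$-close to the cylinder, on which $y_j-y_0=\rho$ and $\lambda=2/3$. This proves the claim.

By (5), each curve $\alpha=\text{const}$ in $C_0$ starts on $\Theta$ and runs out along the cylinder. There is one such curve for each $\alpha$. Hence $(\rho,\alpha)$ identifies $C_0$ with a region $\{\rho\ge\rho_*(\alpha)\}$. The function $\rho_*$ is Lipschitz, being locally the maximum of at most two smooth functions. In particular, $C$ deformation retracts to $\Theta$.

**Step 2: an exact 1-form.** On $C_0$ define
$$r=\int_{\rho_*(\alpha)}^{\rho}\lambda\,d\rho,\qquad y'=r\,v_0,$$
and define $y'$ on $C_1$ and $C_2$ by symmetry. Then $y'$ is a locally Lipschitz map from $C$ to the tripod. It vanishes exactly on $\Theta$, and $|y'|\le5|y|$.

Put $\eta=y'-y$. On $C_0$ we have $d(y'\cdot d\theta)=dr\wedge d\alpha=\omega$ almost everywhere. So the locally Lipschitz form $\eta\cdot d\theta$ is closed on $C$. On the arc (4) it restricts to $(y_j-y_i)\,da=0$. Since $C$ retracts to $\Theta$,
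$$\eta\cdot d\theta=dg$$
for a locally $C^{1,1}$ function $g$ on $C$.

**Step 3: a straight-line isotopy.** Define proper maps $\iota_t=(y+t\eta,\theta):C\to W$ for $0\le t\le1$. We claim that, on compact subsets of $C$ and uniformly in $t$,
$$\operatorname{dist}(c,c')\le K\operatorname{dist}(\iota_tc,\iota_tc').\tag{6}$$

For $c,c'\in C_0$, the point $\iota_tc$ determines $\alpha$ and $v_0\cdot(y+t\eta)=(1-t)\rho+\frac32tr$. The latter function is locally Lipschitz and has $\rho$-derivative at least $3/4$. This gives (6) when both points lie in the same piece.

Now let $c\in C_0$ and $c'\in C_1$. By (5), the function $\min(y_1,y_2)-y_0$ is at least $\frac12(\rho-\rho_*)(c)$ at $\iota_tc$. It is at most 0 at $\iota_tc'$. So the distance from $c$ to $\Theta$ is bounded by a multiple of $\operatorname{dist}(\iota_tc,\iota_tc')$, and the same holds for $c'$. We may therefore replace both points by points of $\Theta$. Any two points of $\Theta$ lie in a common $C_i$, so (6) follows.

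Thus $\iota_1$ is an embedding whose image lies over the tripod. The fibre over $rv_0$, for $r>0$, is the image of a level circle of $r$. It is homotopic to $\{\theta_1-\theta_2=\pi\}$, hence essential. The fibre over 0 is $\theta(\Theta)$. Its cycles generate $H_1(T^2)$, so its complement is a disc.

**Step 4: the Hamiltonian.** We use Whitney's theorem in the following form [St, Ch. VI, §2]. Let $A\subset\mathbb R^d$ be compact, and suppose that $g:A\to\mathbb R$ and $L:A\to(\mathbb R^d)^*$ satisfy
$$|g(a')-g(a)-L(a)(a'-a)|\le K|a'-a|^2,\qquad|L(a')-L(a)|\le K|a'-a|.$$
Then there is a $C^{1,1}$ function $H$, smooth off $A$, with $H=g$ and $dH=L$ on $A$.

Take $A=\{(t,\iota_tc)\}\subset\mathbb R\times W$, with data $g(c)$ and $L=\eta(c)\cdot d\theta$. By Step 2,
$$g(c')-g(c)-\eta(c)\cdot(\theta(c')-\theta(c))=O(\operatorname{dist}(c,c')^2).$$
By (6), $\operatorname{dist}(c,c')$ is locally bounded by a multiple of the distance from $(t,\iota_tc)$ to $(t',\iota_{t'}c')$. So Whitney's conditions hold locally. A partition of unity gives a locally $C^{1,1}$ function $H_t$, smooth off $A$, whose Hamiltonian field at $\iota_tc$ is $(\eta(c),0)=\partial_t\iota_tc$.

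Multiply $H_t$ by a cutoff $\beta(|y|)$ equal to 1 for $|y|\le6\delta$ and to 0 for $|y|\ge7\delta$. Where $|y|>5\delta$, every $\iota_t(C)$ coincides with the three cylinders. The Hamiltonian fields of both $H_t$ and $\beta$ are tangent to these cylinders. The field of $\beta H_t$ is Lipschitz, so its trajectories are unique. It follows that its flow carries $C$ onto $\iota_t(C)$.

**Step 5: the parameter $\ell$.** Convolve $\beta H_t$ on $W$ with a standard mollifier of radius $\ell$, leaving it unchanged at $\ell=0$. Multiply the result by a cutoff in $\ell$ that is 1 at 0 and vanishes for $\ell\ge\delta$. Let $\varphi_\ell$ be the time-one map of this Hamiltonian. Its vector field is Lipschitz in $(\ell,q)$, and smooth in $(\ell,q)$ except on $\{0\}\times A$. This gives (a) and (b). Finally $\varphi_0(C)=\iota_1(C)$, which gives (c). ∎

## 6. Proof of Theorem 2

The choices are made in this order: $h$, then $\delta$, then $R$, then $\epsilon$.

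**The map.** At a 2-node $b\in F^\circ$, use the coordinates $(\ell_1,\ell_2,y)$ on $\Pi$. By (H3), the angles $\langle m,\theta\rangle$ for $m\in S(b)$ identify $T/T_F$ with the torus factor of $W$. Choose a splitting $T=T_F\times T/T_F$. Let $\hat\varphi$ act by $\varphi_{\ell_1+\ell_2}$ on $W$, fixing $\ell_1$, $\ell_2$ and the $T_F$-component. Extend it by the identity to a homeomorphism of $B\times T$. It commutes with $T_n$ near the facet with normal $n$. Hence
$$\Phi=\mu\circ\hat\varphi\circ e:X_\epsilon\to B$$
is well defined, and $\hat f=f\circ\hat\varphi^{-1}$ satisfies (P1).

By Propositions 7 and 8, $\Phi$ is Lipschitz. On a level set of $(\ell_1,\ell_2)$, the form $\omega$ is pulled back from $W$. So the level sets of $\mu\circ\hat\varphi$ are isotropic wherever $\hat\varphi$ is smooth. By (P1) they meet $\{f>0\}$ transversally, in dimension 3. Their images in $O_n$ also have dimension 3. Parts (a) and (b) of Proposition 7 now show that, off $\Sigma$, $\Phi$ is a smooth submersion over each face, with Lagrangian fibres.

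**Singular fibres.** The map $\hat\varphi\circ e$ identifies
$$\Phi^{-1}(b)\cong\{\theta\in T:\hat f(b,\theta)\ge0\}/\!\sim.$$
Let $b\in\Gamma\cap F^\circ$, with $F$ of codimension $k$, and project this fibre to $T/T_F$. By (P1), the projection is one-to-one over the zeros of $\hat f$ and is a principal $T^{k-1}$-bundle elsewhere.

By (P3) and Proposition 8(c), the zero set is a point in a circle at a 1-node. It is a theta graph in $T^2$ at a 2-node, and an essential circle in $T^2$ otherwise. Its complement is an interval, a disc or an annulus, so the bundle is trivial. The fibre therefore has type III, II or I respectively, and its singular points are its points in $\Sigma$.

**Regular fibres.** The function $\hat fe^{-i\langle m,\theta\rangle}$ has no zeros over $K_m$. Outside the boxes it has positive real part, by (P3). Inside a box, $K_m$ is a sector that retracts to its outer arc. So the function has a continuous argument $\psi$ on $K_m\times T$. This argument extends to $U_m\times T$, for disjoint neighbourhoods $U_m$ of the $K_m$ in $B\setminus\Gamma$.

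Take a partition of unity $(\rho_n)$ on $B$, with $\rho_n$ supported where $\hat f$ satisfies (P1) for $n$. Put $\nu=\sum\rho_n\,n$. At a point of $U_m$ where (P1) holds for $n$, the existence of $\psi$ forces $\langle m,n\rangle=-1$, and then $\psi$ is $T_n$-invariant. Thus on $U_m$ we have $\langle m,\nu\rangle=-1$, and $\psi$ is invariant under translation along $\nu$.

Let $\beta_m$ be a cutoff on $B\setminus\Gamma$, supported in $U_m$ and equal to 1 near $K_m$. The shear
$$\Psi(\theta)=\theta-\beta_m\,\psi\,\nu,$$
extended by the identity, is a fibrewise homeomorphism of $(B\setminus\Gamma)\times T$.

Near $K_m$ we have $\langle m,\Psi(\theta)\rangle=\arg\hat f(\theta)$, so $\Psi$ carries the fibre of $\Phi$ onto $\ker m$. Over $V_n$ it commutes with $T_n$, so $\Psi\bmod T_n$ identifies the fibre with $T/T_n$. On overlaps these identifications differ by the projection $\ker m\to T/T_n$. They therefore give an isomorphism with $\mathcal E$. ∎

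## 7. Proof of Theorem 1

Let $D_m$ be the open star of $m\in\Delta^0$ in the barycentric subdivision of $\mathcal T$. Let $V_n$ and $V'_m$ be the open facets of $\Delta$ and $\Delta_w$. Then
$$\partial\Delta\setminus\Gamma_Z=\bigcup_nV_n\cup\bigcup_mD_m,\qquad s(V'_m)=D_m.$$
The $V_n$ are pairwise disjoint, and so are the $D_m$. If $V_n$ meets $D_m$, then $\langle m,n\rangle=-1$.

In the setting of Theorem 2, formula (2) shows that on each 2-face $F$ the graph $\Gamma$ is the tropical curve dual to the subdivision of $\mathcal A_F$ induced by the heights. Each unbounded leg ends at a 1-node with the same dominant pair.

**The quintic.** Take $\Pi=\Delta$ and $\mathcal A=\Delta^0$, with heights $w$. Then $P=\mathbb{CP}^4$, and (H1) and (H2) are clear. On the 2-skeleton the heights induce $Z$. Since $Z$ uses every lattice point, it is unimodular, which is (H3).

So Theorem 2 applies. By Moser's theorem and $b_2(X)=1$, all smooth quintics with Kähler forms are symplectomorphic up to scale. The conclusion therefore holds for all of them.

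On each 2-face, the regions $K_m$ and the regions $D_m$ both form the cell decomposition dual to $Z$. Match these decompositions cell by cell, and extend over the facets by coning. After this reparametrisation, the singular locus is $\Gamma_Z$. The regular fibres are $T/T_n$ over $V_n$ and $\ker m$ over $D_m$.

**The mirror.** Exchange $M$ and $N$. Take $\Pi=\Delta_w$ and $\mathcal A=\{n_0,\dots,n_4\}$, with heights 0. Then $\mathcal A_{\tau^*}$ consists of the normals of the facets of $\Delta$ that contain $\tau$. This gives (H1).

The set $\mathcal A_{\tau^*}$ has at least two elements exactly when $\tau\in Z$. Such a $\tau$ is unimodular and lies in a hyperplane at lattice distance one from the origin, which gives (H2). Any four of the $n_j$ form a basis, which gives (H3). The hypersurface $Y$ misses the orbits with $|\mathcal A_F|=1$, and so it misses the singular locus. Thus Theorem 2 applies, and Moser's theorem extends it to every Kähler form in the class.

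An edge $\tau^*$ contains one 1-node if $\tau\in Z$, and none otherwise. In a 2-face $\tau^*$, the graph is empty, an arc or a tripod according as $\tau$ lies in one, two or three facets of $\Delta$. Its complementary regions are labelled by those facets. The graph $\Gamma'_Z$ and the regions $s^{-1}(V_n)$ have exactly the same description.

Reparametrise as before. The singular locus becomes $\Gamma'_Z$. With $T^\vee=M_{\mathbb R}/2\pi M$, the regular fibres are $T^\vee/T^\vee_m$ over $V'_m$ and $\ker n$ over $s^{-1}(V_n)$.

**Duality.** The regular fibres are the tori with the following lattices.

| | $s(b)\in V_n$ | $s(b)\in D_m$ | gluing map |
|---|---|---|---|
| $X_{s(b)}$ | $N/\mathbb Zn$ | $m^\perp\subset N$ | $m^\perp\to N/\mathbb Zn$ |
| $Y_b$ | $n^\perp\subset M$ | $M/\mathbb Zm$ | $n^\perp\to M/\mathbb Zm$ |

The pairing of $M$ with $N$ makes the two rows dual, and the two gluing maps are transposes of each other. So the torus bundles are dual.

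**Singular fibres.** The barycentre of a triangle of $Z$ is a 2-node for $X$, and its preimage under $s$ is a 1-node for $Y$. The fibres there have types II and III respectively. The midpoint of a segment of $Z$ lying in an edge of $\Delta$ is a 1-node for $X$, and its preimage is a 2-node for $Y$. The fibres there have types III and II. All other singular fibres have type I. ∎

As a check, there are 250 vertices of the first kind and 50 of the second. Types II and III have Euler characteristics $-1$ and $1$. This gives the known values $\chi(X)=-200$ and $\chi(Y)=200$.
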